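\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ec}{\epsilon_{\rm cut}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{{\cal R}}
\newcommand{\bk}{\boldsymbol\kappa}

\begin{document}
\title{Energy damping of a vortex in a 3D Bose-Einstein condensate\\ to all orders in the reservoir coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the stochastic projected Gross-Pitaevskii equation (SPGPE) predict that energy damping shortens the life of a trapped vortex by up to a factor of four, while Zaremba-Nikuni-Griffin (ZNG) kinetic theory shows no such effect. We identify energy damping as the Born approximation to mean-field scattering that ZNG theory already contains, and sum this scattering to all orders. For semiclassical Hartree-Fock atoms and the standard algebraic vortex core, the exact deflection equals the Born deflection of the core averaged over a disc. It follows that the mutual friction of the entire thermal cloud is less than $0.41$ of its Born value at every temperature, and more than $0.25$ of it at high temperature. The error of the Born approximation falls only as the inverse square root of the atomic energy. We also obtain the vortex lifetime in an oblate trap as a quadrature. With the SPGPE coefficient it gives a lifetime reduction of $4.8$, close to the simulated value. With the all-orders friction of the atoms above the cutoff, including their mean-field shift, the reduction is below $1.6$.
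\end{abstract}
\maketitle

\section{Introduction}
The escape of a vortex from a trapped condensate measures the friction exerted by the thermal cloud, and so tests theories of finite-temperature Bose gases. In the stochastic projected Gross-Pitaevskii equation (SPGPE)~\cite{GD,RBB}, a reservoir of atoms above a cutoff $\ec$ acts in two ways: it exchanges particles with the classical field (number damping), and it scatters from the field (energy damping). Rooney \emph{et al.}~\cite{Rooney} found numerically that energy damping dominates vortex decay, shortening the lifetime by up to a factor of four. Their simulation of Zaremba-Nikuni-Griffin (ZNG) theory~\cite{ZNG,Jackson} agreed instead with the $\gamma$-SPGPE, which keeps only number damping. They regarded the energy-damping process as absent from ZNG theory.

Energy damping has since become the basis of analytic work. Mehdi \emph{et al.}~\cite{Mehdi} derived from it a mutual friction coefficient for planar vortices. Krause and Bradley~\cite{KB26} recently removed the cutoff by using a homogeneous Bogoliubov bath, which raises the coefficient by about $40\%$. Both values are close to those measured in Ref.~\cite{Moon}. These theories, like the SPGPE itself, stop at second order in the coupling to the reservoir. Yet in a condensate of density $n$ and interaction strength $g$, a vortex core is a well of depth $2gn$ for thermal atoms, and the atoms that matter most have kinetic energies of the same order.

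In this work we go beyond second order. We use the relation between drag and the transport cross section~\cite{HV,Sonin}, which Fedichev and Shlyapnikov~\cite{FS} applied to Bogoliubov excitations to estimate vortex lifetimes. Our new ingredient is a closed-form resummation of the deflection by the core, Eq.~(\ref{exact}). It gives the mutual friction coefficient
\begin{equation}\label{main}
\alpha=\frac{\pi^2}{16}\,\frac{a}{\xi}\,f_0\,\RR ,
\end{equation}
where $a$ is the scattering length, $\xi$ the healing length, and $f_0$ the occupation at the lower edge of the reservoir. The SPGPE corresponds to $\RR=1$. We obtain $\RR$ as an explicit integral and bound it from both sides. It is always less than one, and for the whole thermal cloud it is less than $0.41$. We then calculate the lifetime of a trapped vortex. This recovers the large effect found in Ref.~\cite{Rooney}, and traces most of it to approximations in the SPGPE rate.

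\section{System and Theory}
\subsection{System}\label{sec:system}
We consider bosons of mass $m$ with $g=4\pi\hbar^2a/m$, in a trap $V$, at chemical potential $\mu$ and temperature $T=1/k_B\beta$. The local background density is $n=(\mu-V)/g$. The healing length is $\xi=\hbar/\sqrt{mgn}$, so that $4\pi an\xi^2=1$. At distance $r\xi$ from a vortex line we take the density to be $n[1-h(r)]$, with the usual variational profile~\cite{Fetter}
\begin{equation}\label{core}
h(r)=\frac1{1+r^2},\qquad \tilde h(\kappa)=2\pi K_0(\kappa).
\end{equation}
Here $\tilde h$ is the planar Fourier transform.

A thermal atom has Hartree-Fock energy, measured from $\mu$,
\begin{equation}\label{HF}
E=\frac{p^2}{2m}+gn-2gn\,h(r).
\end{equation}
Far from the core $E=gn+e$, where $e$ is the kinetic energy, and the occupation is $f(E)=(e^{\beta E}-1)^{-1}$. The drag will be an integral over $e$. We attribute the part with $e>e_0$ to the reservoir and write $f_0=f(gn+e_0)$. Setting $e_0=0$ includes the whole cloud.

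Our model has four assumptions:
(i) thermal atoms follow classical trajectories of Eq.~(\ref{HF}), as they do in ZNG theory;
(ii) they do not collide while crossing the core, since the mean free path $1/8\pi a^2n=\xi^2/2a$ is much larger than $\xi$;
(iii) the vortex is locally straight and moves slowly through a locally uniform gas whose thermal cloud is at rest;
(iv) the core has the shape (\ref{core}).
Sections \ref{sec:drag}--\ref{sec:temp} involve no further approximation. Section \ref{sec:robust} examines (i) and (iv).

\subsection{Energy damping as a Born approximation}
The SPGPE energy-damping term is a potential with Fourier components~\cite{RBB,Rooney}
\begin{equation}\label{Ueps}
U^\ve_{\bk}=\frac{\hbar{\cal M}}{|\bk|}\,\partial_tn_{\bk},\qquad
{\cal M}=16\pi a^2f(\ec-\mu),
\end{equation}
where we have used the continuity equation.

Now linearize the collisionless kinetic equation of ZNG theory in the mean field $U=2g\,n_{\bk}e^{i\bk\cdot\mathbf r-i\omega t}$. With $\mathbf v=\mathbf p/m$,
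\begin{equation}
\delta f=f'U\left[1+\frac{\omega}{\bk\cdot\mathbf v-\omega-i0}\right].
\end{equation}
To first order in $\omega$ the dissipative part is $-\pi f'\delta(\bk\cdot\mathbf v)\,\partial_tU$. The reservoir atoms have $\int d^3p\,(-f')\delta(\bk\cdot\mathbf v)=2\pi m^2f_0/|\bk|$. They therefore act back on the condensate with the dissipative potential
\begin{equation}\label{Landau}
2g\int\frac{d^3p}{(2\pi\hbar)^3}\,\delta f
=\frac{16\pi a^2\hbar f_0}{|\bk|}\,\partial_tn_{\bk}.
\end{equation}
This is Eq.~(\ref{Ueps}), including its prefactor, when $f_0=f(\ec-\mu)$. Energy damping is thus Landau damping evaluated on straight trajectories. ZNG theory contains it through the mean-field force, which that theory does not linearize.

For a line moving at velocity $\mathbf v_L$, this potential dissipates the power $Dv_L^2$ per unit length, with
\begin{equation}
D=16\pi a^2\hbar f_0\,\frac{n^2\xi}{4\pi}\int_0^\infty\kappa^2\tilde h^2\,d\kappa .
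\end{equation}
The mutual friction coefficient is $\alpha=D/2\pi\hbar n$. Since $\int_0^\infty\kappa^2K_0^2\,d\kappa=\pi^2/32$, we obtain Eq.~(\ref{main}) with $\RR=1$.

\section{Friction to All Orders}
\subsection{Drag and noise}\label{sec:drag}
Momentum along the line is conserved, so the scattering is planar. Define
\begin{equation}
q=\frac{p\xi}{\hbar}=\sqrt{\frac{2e}{gn}},\qquad k=q\sin\chi,\qquad s=\frac4{k^2},
\end{equation}
where $\chi$ is the angle between the incoming momentum and the line. The coupling $s$ is the well depth divided by the transverse kinetic energy. An atom with signed impact parameter $b\xi$ is deflected through an angle $\theta(b)$. The transport cross section is $\xi\sigma$, with
\begin{equation}\label{sigma}
\sigma(k)=\int_{-\infty}^{\infty}[1-\cos\theta(b)]\,db .
\end{equation}

In the vortex frame the incoming distribution is $f+f'\,\mathbf p\cdot\mathbf v_L$. Atoms of momentum $\mathbf p$ and unit density exert the force $(p_\perp/m)\xi\sigma\,\mathbf p_\perp$ per unit length. There is no sideways force, because $\theta$ is odd in $b$. Atoms bound to the core exert no mean force. Hence~\cite{HV,Sonin}
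\begin{equation}\label{drag}
D=\int\frac{d^3p}{(2\pi\hbar)^3}\,(-f')\,\frac{p_\perp^3}{2m}\,\xi\sigma .
\end{equation}
Each encounter transfers a mean squared momentum $p_\perp^2(1-\cos\theta)$ per Cartesian component, and the occupations have variance $f(1+f)=-k_BTf'$. The random force therefore has strength $2k_BTD$, so noise and drag are corrected by the same factor.

At lowest order in $s$ the cross section is $\sigma_B=\pi^3s^2/64$, as Eq.~(\ref{parseval}) below shows. Write $G(k)=\sigma/\sigma_B$. In spherical coordinates all factors of $\sin\chi$ outside $G$ cancel in Eq.~(\ref{drag}), leaving $D=\pi^2\hbar f_0\RR/32\xi^3$. This is Eq.~(\ref{main}), with
\begin{subequations}\label{Rdef}
\begin{align}
\RR&=\frac1{f_0}\int_{e_0}^\infty de\,[-f'(gn+e)]\,\bar G(q),\\
\bar G(q)&=\frac2\pi\int_0^{\pi/2}G(q\sin\chi)\,d\chi .
\end{align}
\end{subequations}
Both averages are normalized, so $G=1$ reproduces the SPGPE result.

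\subsection{Exact deflection}
The trajectories are rays in a medium of refractive index ${\cal N}=\sqrt{1+sh}$. We use Firsov's variable $x=r{\cal N}(r)$~\cite{Firsov} and regard $F=\ln{\cal N}$ as a function of $x$. For our core,
\begin{equation}\label{xr}
x^2=r^2+\frac{sr^2}{1+r^2}
\end{equation}
increases strictly with $r$ at every $s$. For $b>0$ the orbit integral is
\begin{equation}
\pi+\theta=2b\int_{x>b}\frac{d\ln r}{\sqrt{x^2-b^2}} .
\end{equation}
Substitute $d\ln r=d\ln x-dF$. The first term gives $\pi$, and the second gives
\begin{equation}\label{abel}
\theta(b)=-\frac{d}{db}\int_{-\infty}^\infty F\big(\sqrt{b^2+z^2}\big)\,dz .
\end{equation}
The Born approximation replaces $F$ by $sh/2$.

To find $F$ exactly, put $\rho=r^2$ in Eq.~(\ref{xr}):
\begin{equation}
\rho^2+(1+s-x^2)\rho-x^2=0 .
\end{equation}
The discriminant is $\Delta=(1+s+x^2)^2-4sx^2$. Differentiating the positive root at fixed $x$ gives $\partial_s\rho=-\rho/\sqrt\Delta$. Since $F=\ln x-\frac12\ln\rho$,
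\begin{equation}
\partial_sF=\frac1{2\sqrt\Delta}
=\frac1{4\pi}\int_0^{2\pi}\!\frac{d\phi}{1+x^2+s-2x\sqrt s\cos\phi}.
\end{equation}
The integrand is $h(|\mathbf x-\mathbf y|)$, with $\mathbf y$ on a circle of radius $\sqrt s$. Integrating from $s=0$, where $F=0$, and using $d^2y=\frac12ds\,d\phi$, we find
\begin{equation}\label{disc}
F(x)=\frac1{2\pi}\int_{|\mathbf y|<\sqrt s}h(|\mathbf x-\mathbf y|)\,d^2y .
\end{equation}
This is the Born expression $sh/2$ with $h$ averaged over a disc of radius $\sqrt s$. That average accounts for every higher order in the coupling.

The disc multiplies $\tilde h$ by $2J_1(\sqrt s\kappa)/\sqrt s\kappa$. The line integral in Eq.~(\ref{abel}) equals $\pi^{-1}\int_0^\infty\tilde F\cos\kappa b\,d\kappa$. For every $s>0$ we therefore have
\begin{equation}\label{exact}
\theta(b)=2\sqrt s\int_0^\infty J_1(\sqrt s\,\kappa)\,K_0(\kappa)\sin\kappa b\;d\kappa .
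\end{equation}
Equations (\ref{sigma}), (\ref{Rdef}) and (\ref{exact}) determine the friction.

Equation (\ref{disc}) also bounds the deflection. The line integral of $h$ is $H(b)=\pi/\sqrt{1+b^2}$. Inserting Eq.~(\ref{disc}) in Eq.~(\ref{abel}) and integrating across the disc in the direction of $b$ gives
\begin{equation}
\theta=\frac1{2\pi}\int_{-\sqrt s}^{\sqrt s}[H(b-\ell)-H(b+\ell)]\,dy,
\end{equation}
where $\ell=\sqrt{s-y^2}$. As $0<H\le\pi$, it follows that $\theta^2\le s$.

\subsection{Transport cross section}
Parseval's identity applied to Eq.~(\ref{exact}) yields
\begin{equation}\label{parseval}
\frac12\int\theta^2db=2\pi s\int_0^\infty J_1^2(\sqrt s\kappa)K_0^2(\kappa)\,d\kappa
\equiv\sigma_BG_+ .
\end{equation}
For $s<1$ we may integrate term by term, using
\begin{align}
\frac{4J_1^2(z)}{z^2}&=\sum_{j\ge0}\frac{(\frac32)_j(-z^2)^j}{j!\,(2)_j(3)_j},\nonumber\\
\int_0^\infty\kappa^{2j+2}K_0^2\,d\kappa&=\frac{\pi^2}{32}\frac{(\frac32)_j^3}{(2)_j},\nonumber
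\end{align}
where $(c)_j$ is the rising factorial. The result is
\begin{equation}\label{hyper}
G_+={}_4F_3\big(\tfrac32,\tfrac32,\tfrac32,\tfrac32;2,2,3;-s\big)
=\big\langle(1+sX)^{-3/2}\big\rangle .
\end{equation}
In the last form $X\in(0,1)$ is a product of three independent beta-distributed variables, two with parameters $(\frac32,\frac12)$ and one with $(\frac32,\frac32)$. Its moments,
\begin{equation}
\langle X^t\rangle=\frac{2\,\Gamma(\frac32+t)^3}{\Gamma(\frac32)^3\,\Gamma(2+t)^2\,\Gamma(3+t)},
\end{equation}
show that the two power series agree. Equations (\ref{parseval}) and (\ref{hyper}) are analytic along the positive $s$ axis, so they agree for all $s>0$. We shall need
\begin{equation}\label{moments}
\langle X^{1/2}\rangle=\frac{2048}{135\pi^3},\quad
\langle X\rangle=\frac9{32},\quad
\frac{\langle X^{3/2}\rangle}{\langle X^{1/2}\rangle}=\frac{64}{175}.
\end{equation}

Now $\theta^2/2-\theta^4/24\le1-\cos\theta\le\theta^2/2$. Together with $\theta^2\le s$ this gives
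\begin{equation}\label{two}
\Big(1-\frac1{3k^2}\Big)G_+(k)\le G(k)\le G_+(k)<1 .
\end{equation}
The Born approximation thus overestimates the drag at every incoming momentum. In particular $\RR<1$ for every cutoff and temperature. At large $k$ we have $G=1-27/16k^2+O(k^{-4})$.

\subsection{Cutoff dependence}
The last expansion might suggest an error of order $gn/e$ for energetic atoms. In three dimensions the error is larger, because atoms that travel nearly along the line have small $k$ at any energy.

Bernoulli's inequality gives $G_+\le\langle k^2/(k^2+6X)\rangle$. The angular average is elementary:
\begin{equation}
\bar G(q)\le1-\Big\langle\frac{\sqrt{6X}}{\sqrt{q^2+6X}}\Big\rangle .
\end{equation}
The function $(q^2+6X)^{-1/2}$ is convex in $X$. Jensen's inequality with the weight $X^{1/2}$ lets us replace $X$ in the denominator by $64/175$. The constants that result are $\sqrt6\langle X^{1/2}\rangle>1.19$ and $6\cdot64/175<2.2$.

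In the other direction, $1-G_+\le\frac32s\langle X\rangle$ and Eq.~(\ref{two}) give $1-G\le\min(1,c^2/k^2)$, with $c^2=\frac{27}{16}+\frac13$. For $q>c$ put $\sin\chi_0=c/q$. The angular average of this bound is
\begin{equation}
\frac2\pi(\chi_0+\sin\chi_0\cos\chi_0)\le\frac4\pi\sin\chi_0=\frac{4c}{\pi q}.
\end{equation}
For $q\le c$ the last expression exceeds one, so it is still a bound. Thus, for all $q>0$,
\begin{equation}\label{sqrtlaw}
\frac{1.19}{\sqrt{q^2+2.2}}\le1-\bar G(q)\le\frac{1.82}{q}.
\end{equation}

The error is therefore of order $\sqrt{gn/e}$. It exceeds $10\%$ for all $e<69\,gn$, whereas SPGPE cutoffs are typically $2\mu$ to $3\mu$.

The upper bound on $\bar G$ is concave and increasing in $e$. The mean of $e$ in Eq.~(\ref{Rdef}) is at most $e_0+k_BT$, because $f(E+y)\le f(E)e^{-\beta y}$ for $y\ge0$. Jensen's inequality then gives
\begin{equation}\label{Rcut}
\RR\le1-1.19\left[\frac{2(e_0+k_BT)}{gn}+2.2\right]^{-1/2}.
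\end{equation}

\subsection{Temperature dependence without a cutoff}\label{sec:temp}
Now set $e_0=0$. Raising the temperature does not restore the Born approximation, because Bose enhancement keeps the weight in Eq.~(\ref{Rdef}) at $e\sim gn$.

The weight carried by energies above $e$ is $f(gn+e)/f(gn)$. Since $Ef(E)$ decreases, this is at most $gn/(gn+e)$, and it tends to that value as $k_BT/gn\to\infty$. Also, $G_+$ increases with $k$. The thermal average of $G_+$ is therefore bounded by its high-temperature limit.

In that limit the measure in Eq.~(\ref{Rdef}) is $(8/\pi)(2+k^2+k_z^2)^{-2}dk\,dk_z$, where $k_z=q\cos\chi>0$. Integration over $k_z$ leaves $2(k^2+2)^{-3/2}dk$. We use
\begin{equation}\label{ints}
\int_0^\infty\!\!\frac{y^j\,dy}{[(y+A)(y+B)]^{3/2}}
=\frac{2(AB)^{(j-1)/2}}{(\sqrt A+\sqrt B)^2}
\end{equation}
for $j=0,1$. With $y=k^2$, $A=2$ and $B=4X$,
\begin{equation}
\RR\le\int_0^\infty\frac{2G_+\,dk}{(k^2+2)^{3/2}}
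=\Big\langle\frac1{(1+Y)^2}\Big\rangle,\quad Y=\sqrt{2X}.
\end{equation}
Write $(1+Y)^{-2}=1-Y\varphi(Y)$, where $\varphi=(1+Y)^{-1}+(1+Y)^{-2}$ is convex. Jensen's inequality with the weight $Y$ gives $\RR\le1-\langle Y\rangle\,\varphi(\langle Y^2\rangle/\langle Y\rangle)$. By Eq.~(\ref{moments}), $\langle Y\rangle=0.6919\ldots$ and $\langle Y^2\rangle=9/16$. Hence
\begin{equation}\label{upper}
\RR<0.41\qquad\text{for $e_0=0$ and every $T$.}
\end{equation}

For a lower bound, convexity in Eq.~(\ref{hyper}) gives $G_+\ge k^3(k^2+9/8)^{-3/2}$. Then Eq.~(\ref{two}) gives
\begin{equation}
G\ge\Big(1-\frac1{3k^2}\Big)\frac{k^3}{(k^2+9/8)^{3/2}},
\end{equation}
which holds trivially where the right side is negative. Equation (\ref{ints}) with $B=9/8$ now yields
\begin{equation}\label{lower}
\lim_{k_BT/gn\to\infty}\RR\ge\frac{16}{49}\Big(1-\frac29\Big)=\frac{16}{63}>\frac14 .
\end{equation}
At high temperature, second-order theory overestimates the friction by a factor between $2.4$ and $4$. Here $\alpha\propto(a/\xi)k_BT/gn$, which is the scaling found in Ref.~\cite{FS}.

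\subsection{Core shape and quantum corrections}\label{sec:robust}
Rescaling the core radius multiplies $\sigma$ and $\sigma_B$ by the same factor. Hence $\RR$ is independent of that radius. The depth $2gn$ is fixed by the zero of the condensate density, so assumption (iv) enters $\RR$ only through the shape of the core.

For a general smooth core, iteration of $F=\frac12\ln[1+sh(xe^{-F})]$ gives
\begin{equation}
F=\tfrac12sh-\tfrac14s^2(h^2+xhh')+O(s^3).
\end{equation}
For the Gaussian core of Ref.~\cite{Mehdi}, Eq.~(\ref{abel}) then gives $G=1-2s/(3\sqrt3)+O(s^2)$. The coefficient $0.385$ is close to our $27/64=0.422$. At strong coupling, any core with $|h'|=O(r^{-3})$ has $\theta=O(s/b^2)$ for $b\gg\sqrt s$. Thus $\sigma=O(\sqrt s)$ and $G=O(k^3)$ as $k\to0$. This class includes the exact Gross-Pitaevskii core.

Quantum mechanically, $\sigma=(2/k)\sum_l\sin^2(\delta_{l+1}-\delta_l)$. WKB phase shifts obey $2\,d\delta_l/dl=-\theta(l/k)$, and the Cauchy-Schwarz inequality then gives $\sigma\le\frac12\int\theta^2db$. All our upper bounds therefore survive the quantization of angular momentum at WKB level.

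Diffraction can be gauged from the quantum Born cross section. It is obtained by restricting $\int\kappa^2\tilde h^2d\kappa$ to $\kappa<2k$ and inserting the factor $(1-\kappa^2/4k^2)^{-1/2}$. The leading relative correction is $+27/128k^2$, one eighth the size of the classical correction $-27/16k^2$. These checks support the model, but they are not a bound on the full quantum problem.

\section{Comparison of theories for a trapped vortex}
\subsection{Vortex lifetime}
Consider an oblate Thomas-Fermi condensate with radii $R_\perp$ and $R_z$ and central healing length $\xi_0$. We treat the vortex as a straight line at position $\mathbf r_v$, and work to logarithmic accuracy in $\Lambda=\ln(R_\perp/\xi_0)$. Put $u=r_v^2/R_\perp^2$. The column density $n_2$, vortex energy $E_v$ and central precession frequency $\Omega_0$ are~\cite{Fetter}
\begin{gather}
n_2=\frac{4\mu R_z}{3g}(1-u)^{3/2},\qquad E_v=\frac{\pi\hbar^2\Lambda n_2}{m},\nonumber\\
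\Omega_0=\frac{3\hbar\Lambda}{2mR_\perp^2}.
\end{gather}
Along the line, $gn/\mu\equiv\nu=1-u-z^2/R_z^2$. Adding the local drags (\ref{main}) gives the elastic friction
\begin{equation}\label{column}
\alpha_{\rm el}(u)=\alpha_*\frac{\int\nu^{3/2}f_0\RR\,dz}{\int\nu\,dz},
\qquad\alpha_*=\frac{\pi^2a}{16\xi_0}.
\end{equation}
Number damping at rate $\gamma$ dissipates the power $2\hbar\gamma\int|\partial_t\psi|^2d^3r$, where $\psi$ is the condensate field. The phase winding dominates this integral and gives $\alpha_\gamma=\gamma\Lambda$; see also Ref.~\cite{KB24}. The total is $\alpha=\alpha_\gamma+\alpha_{\rm el}$.

The vortex obeys the force balance
\begin{equation}
2\pi\hbar n_2(\alpha\,\dot{\mathbf r}_v-\hat{\mathbf z}\times\dot{\mathbf r}_v)=-\nabla E_v+\boldsymbol\zeta,
\end{equation}
where $\boldsymbol\zeta$ is the thermal force. For $\alpha\ll1$ this is a diffusion with coefficient $\eta=\alpha k_BT/2\pi\hbar n_2$ and equilibrium weight $W=n_2e^{-\beta E_v}$.

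We use the first-passage approach of earlier noisy-vortex models~\cite{Duine,BG}. The mean time $\tau(u)$ to reach $u_f$ satisfies $(u\eta W\tau')'=-R_\perp^2W/4$ with $\tau(u_f)=0$. Integrating twice, the lifetime of a central vortex is
\begin{subequations}\label{life}
\begin{align}
\bar t&=\frac1{2\Omega_0}\int_0^{u_f}\frac{w(u)}{\alpha(u)}\,du,\\
w&=\frac1{u\,u_T}\int_0^u(1-u')^{3/2}e^{\beta[E_v(u)-E_v(u')]}du',
\end{align}
\end{subequations}
where $u_T=2k_BT/3E_v(0)$. For $u_T\ll1$ the weight is $w\simeq(1-u)(1-e^{-u/u_T})/u$. Then
\begin{equation}
\int_0^{u_f}\!\frac{w\,du}{1-u}\simeq L,\qquad\int_0^{u_f}\!w\,du\simeq L-u_f,
\end{equation}
with $L=\ln(u_f/u_T)+0.577$.

Let $\bar t_\gamma$ be the lifetime with number damping alone. If $\alpha_{\rm el}(u)\le\alpha_1/(1-u)$ for some constant $\alpha_1$, Jensen's inequality gives
\begin{equation}\label{ratio}
\frac{\bar t_\gamma}{\bar t}\le1+\frac{\alpha_1}{\alpha_\gamma}\,\frac{L}{L-u_f}.
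\end{equation}
Thermal modes inside the classical field add friction to both lifetimes, and we do not calculate it. If it is independent of position, it increases the denominator $\alpha_\gamma$ and only lowers this bound.

\subsection{Results at $T=0.6T_c$}
We take the parameters at which Ref.~\cite{Rooney} found the largest effect: $^{87}$Rb with $a=5.29$~nm, $(\omega_\perp,\omega_z)=2\pi\times(150,600)$~Hz, $T=278$~nK, $\mu=15.54\hbar\bar\omega$, $\ec=26.35\hbar\bar\omega$, $\gamma=2.1\times10^{-3}$ and $u_f=0.65^2$. Here $\bar\omega^3=\omega_\perp^2\omega_z$. These give
\begin{gather*}
\xi_0=177~{\rm nm},\quad\Lambda=3.55,\quad u_T=3.0\times10^{-3},\\
L=5.52,\quad\beta\mu=0.639,\quad\beta(\ec-\mu)=0.444,\\
\alpha_*=0.0184,\quad\alpha_\gamma=0.00746 .
\end{gather*}
Table~\ref{tab} collects the three cases evaluated below.

\begin{table}[b]
\begin{tabular}{lcc}
\hline\hline
Treatment of scattering & $\alpha_{\rm el}(0)$ & $\bar t_\gamma/\bar t$\\\hline
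SPGPE coefficient & $0.029$ & $4.8$\\
All orders, entire cloud & $<0.011$ & $<2.6$\\
All orders, atoms above the cutoff & $<0.0039$ & $<1.6$\\\hline\hline
\end{tabular}
\caption{Analytic friction and lifetime reduction for the system of Ref.~\cite{Rooney}, whose simulations gave a reduction of about $4$. The last column has logarithmic accuracy. The middle column does not involve $\Lambda$.}\label{tab}
\end{table}

\emph{SPGPE coefficient.} Setting $\RR=1$ and $f_0=f(\ec-\mu)=1.79$ in Eq.~(\ref{column}) gives
\begin{equation}
\alpha_{\rm el}=\frac{9\pi}{32}\alpha_*f_0\sqrt{1-u}=0.029\sqrt{1-u}.
\end{equation}
Equation (\ref{life}) then gives $\bar t_\gamma/\bar t\simeq4.8$. This accounts for the size of the simulated effect with no fitted parameter.

\emph{Entire cloud.} Setting $e_0=0$ gives the mean-field friction of ZNG theory. It also bounds the elastic friction of the reservoir under any definition of the cutoff. We use Eq.~(\ref{upper}) and $(e^y-1)^{-1}\le1/y-1/2+y/12$:
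\begin{equation}
\alpha_{\rm el}(0)<0.41\,\alpha_*\,\frac34\Big[\frac{\pi}{2\beta\mu}-\frac{3\pi}{16}+\frac{5\pi\beta\mu}{192}\Big]<0.0109 .
\end{equation}
At this temperature $\nu^{3/2}f(\mu\nu)$ increases on $0<\nu\le1$. Hence $\alpha_{\rm el}(u)<0.0109/(1-u)$, and Eq.~(\ref{ratio}) gives $\bar t_\gamma/\bar t<2.6$. All the thermal atoms together exert less than $38\%$ of the central friction that the SPGPE assigns to its reservoir. With $\RR=1$ the figure would be $91\%$, so this reduction comes almost entirely from the higher orders.

\emph{Atoms above the cutoff.} The projector of Ref.~\cite{Rooney} is defined by the bare trap energy. The atoms outside the classical field therefore have $e>e_0=\ec-V$. By Eq.~(\ref{HF}) their threshold occupation is
\begin{equation}
f_0=f(\ec-\mu+2gn).
\end{equation}
The SPGPE rate (\ref{Ueps}) omits the shift $2gn$, which lowers $f_0$ from $1.79$ to $0.22$ at the trap centre. For these faster atoms the shift is the larger of the two corrections. Equation (\ref{Rcut}) gives
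\begin{equation}
\nu^{3/2}f_0\RR\le\frac{\nu^{3/2}}{e^{0.444+1.277\nu}-1}
\Big[1-\frac{1.19}{\sqrt{4.2+4.53/\nu}}\Big].
\end{equation}
The right side takes the values $0.068$, $0.110$, $0.129$, $0.133$ and $0.130$ at $\nu=0.2,0.4,\dots,1$. Its maximum lies near $\nu=0.8$ and is below $0.14$. Equation (\ref{column}) then gives $\alpha_{\rm el}<0.21\alpha_*/(1-u)$, and so $\bar t_\gamma/\bar t<1.6$.

The $\gamma$-SPGPE already describes the scattering of atoms below the cutoff, through the nonlinear dynamics of its classical field. The elastic friction it lacks is that of the last row of Table~\ref{tab}, which is less than one seventh of what the full SPGPE adds. This gives a natural explanation of why ZNG theory agreed with the $\gamma$-SPGPE in Ref.~\cite{Rooney}. A precise comparison of those two would also require the ZNG particle-exchange rate and the friction of the classical-field modes.

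\section{Conclusions}
Energy damping in the SPGPE and mean-field friction in ZNG theory are the same process, treated at lowest order in the first and to all orders in the second. For the algebraic vortex core we have summed the higher orders exactly. They reduce the friction of the thermal cloud by a factor of at least $2.4$ at every temperature, and they remain important at any practical cutoff. Together with the mean-field shift of the reservoir, they remove most of the fourfold lifetime reduction reported in Ref.~\cite{Rooney}.

Number-conserving scattering still dominates in a sufficiently dilute gas. At fixed $k_BT/\mu$ and $\ec/\mu$, Eq.~(\ref{main}) scales as $a/\xi$, while $\gamma\propto(a/\xi)^2$. The ratio $\alpha_{\rm el}/\alpha_\gamma$ thus grows as $(na^3)^{-1/2}/\Lambda$, though with a smaller prefactor than the SPGPE predicts.

Our results also bear on the comparison with experiment. The choice $\ec=2\mu$ in Ref.~\cite{Mehdi} corresponds to $e_0=0$, so Eq.~(\ref{upper}) applies to it when the cloud is thick compared with $\xi$. Within our model, elastic scattering then supplies only part of the friction measured in Ref.~\cite{Moon}. Our bounds do not cover the Bogoliubov bath of Ref.~\cite{KB26}, but they indicate that its second-order truncation needs the same test. Phonon scattering to all orders, and collisions of atoms bound in the core, remain to be included.

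\end{document}
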